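# The Minimum Interference of $K$ User Wireless Networks Is $\Theta((\log K)^{1/4})$ for Random Placements and $\Theta(\sqrt K)$ in the Worst Case

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nodes of an ad hoc network must choose transmit ranges whose bidirectional links connect the network. The interference of such a choice is the largest number of nodes whose ranges cover one node. Our main result is that, for $K$ independent uniform nodes in a cube of any fixed dimension, the minimum interference is $\Theta((\log K)^{1/4})$ with high probability and in expectation. This closes the gap between the exponents $1/4$ and $1/3$ left open by Devroye and Morin. The proof rests on an extremal result: over all placements in any fixed dimension, the worst minimum interference is $\Theta(\sqrt K)$. In dimensions three and higher, this removes a factor $\sqrt{\log K}$ from the bound of Halldórsson and Tokuyama. The method is to order users by power level and group them into windows, as in the extremal analysis of power control by Chan, Pezeshkpour, Geng and Jafar. We also approximate the minimum within a factor $9\log_2K$ in deterministic polynomial time, in every metric space. Earlier ratios were polynomial in $K$, even on the line.

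## I. Introduction

Choosing transmit powers in a wireless network is a combinatorial problem, because the power that creates a link for one user also disturbs others. Exact solutions are out of reach for large networks, so one asks how the optimum scales. Random placements indicate what to expect of an unplanned deployment, while extremal placements show how bad any deployment can be. The two questions are linked, since a large random network contains small regions that are close to extremal.

Extremal network theory [1] studies the second kind of question. Within that framework, Chan, Pezeshkpour, Geng and Jafar [2] showed that the largest gain of optimal over on/off power control, in generalized degrees of freedom, is $\Theta(\sqrt K)$. Their converse sorts the users by power level and treats windows of $m$ consecutive users together. Balancing a cost of order $K/m$ against one of order $m$ gives $\sqrt K$, and a network with $\sqrt K$ tiers attains this order. Here we carry that idea to a problem not considered in [2]: keeping a network connected with the least interference.

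We use the receiver-centric model of von Rickenbach, Schmid, Wattenhofer and Zollinger [3]. They showed that interference $O(\sqrt K)$ is always achievable on a line, and that exponentially spaced nodes require $\Omega(\sqrt K)$. Halldórsson and Tokuyama [4] extended the upper bound to the plane using $\varepsilon$-nets, and Korman [5] treated bounded ranges. In dimensions $d\ge3$, the method of [4] gives $O(\sqrt{K\log K})$.

Random placements behave much better. Kranakis et al. [6] showed that joining consecutive random nodes on a line gives interference $\Theta(\sqrt{\log K})$. Khabbazian et al. [7] obtained $O(\log K)$ in higher dimensions. Devroye and Morin [8] proved that the minimum spanning tree gives $\Theta(\sqrt{\log K})$ in every fixed dimension, and that it is not optimal. Their construction achieves $O((\log K)^{1/3})$, up to a power of $\log\log K$ when $d\geq3$, while every connected topology has interference $\Omega((\log K)^{1/4})$. They left the correct order open.

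Computing a good assignment for a given placement is a further open problem, listed in [9]. It is NP-hard in the plane [10], and logarithmically hard to approximate for general distances [11]. To our knowledge, the available guarantees are a ratio $O(K^{1/4})$ on the line [3], the absolute bounds of [4], and bounds quadratic in the optimum [12]. A logarithmic ratio is known for the *average* interference [13].

Our main result is that the correct order for random networks is $(\log K)^{1/4}$. We first use windows of consecutive power levels to prove an extremal bound $O(\sqrt K)$ in every dimension. We then balance $m$ against $N/m$ a second time: except with probability $e^{-N}$, a set of $N$ random nodes splits into $O(\sqrt N)$ clusters of at most $\sqrt N$ nodes, with bounded spatial overlap. The extremal bound, applied within and among the clusters, gives $O(N^{1/4})$. Taking $N$ of order $\log K$ finishes the proof. A separate greedy argument gives a logarithmic approximation ratio for the maximum interference.

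*Notation:* The distance between $u$ and $v$ is $|u-v|$, and $B(y,t)$ is the closed ball with center $y$ and radius $t$. We write $\log$ for the binary logarithm and $\ln$ for the natural one. Constants in $O$, $\Omega$ and $\Theta$ depend only on the dimension $d$.

## II. System Model

A network is a set $V$ of $K$ distinct nodes. They lie in Euclidean space $\mathbb R^d$, except in Theorem 3, where any metric is allowed. Power control assigns each node $u$ a range $r_u\ge0$. Node $u$ *covers* a point $y$ if $|u-y|\le r_u$. Two nodes are *linked* if each covers the other. The assignment $r$ is *connected* if the links form a connected graph on $V$.

The interference of $r$ and the minimum interference of $V$ are
$$I(r)=\max_{v\in V}\big|\{u\in V: u\text{ covers }v\}\big|,\qquad I^*(V)=\min_{r\text{ connected}}I(r).$$
A node covers itself. Excluding it, as some authors do, lowers both quantities by one.

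### A. Interference at Arbitrary Locations

To combine subnetworks, we also need to control interference away from the nodes. Define
$$J(V)=\min_{r\text{ connected}}\ \max_{y\in\mathbb R^d}\big|\{u\in V: u\text{ covers }y\}\big|.$$
Then $I^*(V)\le J(V)\le |V|$. Truncating all ranges at the diameter of $V$ destroys no link. We therefore always take an assignment attaining $J(V)$ to have ranges at most $\operatorname{diam}V$.

## III. Results: Minimum Interference

We begin with the extremal placements.

**Theorem 1.** *For every $d\ge1$ there is a constant $C_d$ such that every set $V$ of $K$ nodes in $\mathbb R^d$ satisfies*
$$I^*(V)\le J(V)\le C_d\sqrt K.$$
*For every $K$, some such set has $I^*(V)\ge\sqrt K-1$.*

The proof is in Section V.

*Observation 1.* The lower bound is essentially that of [3], and the upper bound for $d\le2$ is due to [3], [4]. The new cases are $d\ge3$. The proof uses no $\varepsilon$-nets, which are the source of the logarithm in [4].

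The bound also has a local form, which respects a limit on the transmit power.

**Corollary 1.** *Suppose that joining all pairs of nodes at distance at most $1$ gives a connected graph of maximum degree $\Delta\geq1$. Then some connected assignment has all ranges at most $1$ and interference $O(\sqrt\Delta)$.*

We next state the main result.

**Theorem 2.** *Fix $d\ge1$, and let $V$ consist of $K$ independent uniform points of $[0,1]^d$. There are constants $a_d,b_d>0$ such that, for all sufficiently large $K$,*
$$\Pr\Big[a_d(\log K)^{1/4}\le I^*(V)\le b_d(\log K)^{1/4}\Big]\ge1-\frac1K.$$
*Consequently $\mathbb E[I^*(V)]=\Theta((\log K)^{1/4})$.*

The proof is in Section VI.

*Observation 2.* The lower bound is due to [8], and we include a proof for completeness. The upper bound improves on [8] in every dimension, including the line and the plane.

*Observation 3.* The construction has three tiers: small clusters, the leaders of these clusters, and one node in each cell of a coarse grid.

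Our last result concerns individual instances.

**Theorem 3.** *For $K\ge2$ nodes in any metric space, a deterministic polynomial-time algorithm finds a connected assignment $r$ with*
$$I(r)\le 9\,I^*(V)\log K.$$
*For some absolute constant $c>0$, achieving the ratio $c\log K$ in all metric spaces is NP-hard.*

The proof is in Section VII.

*Observation 4.* The new part is the algorithm, as logarithmic hardness goes back to [11]. The ratio has the best possible order for general metrics, unless P = NP. We do not claim this for Euclidean instances.

## IV. Key Lemmas

Two elementary facts will be used repeatedly. By comparing volumes, the number of points in a ball of radius $t$ that are pairwise at least $\delta$ apart is at most
$$(1+2t/\delta)^d.\tag{1}$$
Also, if $U$ is partitioned into nonempty sets $U_1,\dots,U_s$, then
$$J(U)\le\sum_{i=1}^s\big(J(U_i)+1\big).\tag{2}$$
To see (2), connect each part separately and raise the range of one node in each part to $\operatorname{diam}U$.

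Call $x_1,\dots,x_k$ a *ladder* with center $z\in\mathbb R^d$ if $x_i=z+t_ie_i$, where the $e_i$ are unit vectors and
$$t_1>0,\qquad t_{i+1}\ge8t_i,\qquad |e_i-e_j|\le\tfrac12\quad\text{for all }i,j.$$
A single point is a ladder. For $a<i$ we have $x_i-x_a=(t_i-t_a)e_i+t_a(e_i-e_a)$, so
$$t_i-t_a\le|x_i-x_a|\le t_i-t_a/2.\tag{3}$$
Thus $x_i$ needs a range of about $t_i$ to reach an earlier node, and a ladder is ordered by power level. This lets us use windows as in [2]. On the line, the resulting assignment is a hub construction of the kind given in [3].

**Lemma 1.** *A ladder $U$ of $k$ nodes satisfies $J(U)\le3\sqrt k$.*

*Proof.* Let $w=\lceil\sqrt k\rceil$. Cut the ladder into at most $w$ windows, each of at most $w$ consecutive nodes. Call the first node of each window its hub, and give every hub range $\operatorname{diam}U$. Give any other node $x_i$ the range $|x_i-x_h|$, where $x_h$ is the hub of its window. This assignment is connected.

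If such a node $x_i$ covers $y$, then (3) gives
$$t_h/2\le|y-z|\le2t_i.$$
The hub $x_{h'}$ of any later window has $t_{h'}/2\ge4t_i$. Hence the non-hubs that cover $y$ all lie in one window. At most $w$ hubs and $w-1$ non-hubs cover $y$, and $2w-1\le3\sqrt k$. ∎

The next lemma is the lower bound argument of [3], [8], stated for ladders.

**Lemma 2.** *Suppose $V$ contains a ladder $x_1,\dots,x_k$ with center $z$, and all other nodes are at distance at least $3t_k$ from $z$. Then $I^*(V)\ge\sqrt k-1$.*

*Proof.* Take a connected assignment with interference $I$. Call a ladder node *loud* if it covers $x_1$, and *quiet* otherwise. There are at most $I$ loud nodes, and $x_1$ is one of them.

If $x_i$ is linked to a node outside $\{x_1,\dots,x_{i-1}\}$, its range is at least $2t_i$, so it is loud. A quiet node is therefore linked to an earlier ladder node. By the same reasoning, that earlier node is loud.

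Consider a maximal run of consecutive quiet nodes, starting at $x_b$. Each $x_i$ in the run is linked to some $x_a$ with $a<b$. For $i>b$, (3) gives
$$|x_i-x_b|\le t_i-t_b/2\le t_i-t_a\le|x_i-x_a|.$$
Every node of the run thus covers $x_b$, so the run has at most $I$ nodes. Each run follows a loud node. Hence $k\le I+I^2<(I+1)^2$. ∎

We now turn to a general set $V$. Fix an integer $m$ with $1\le m<|V|$, and define
$$\rho(y)=\min\{t:|V\cap B(y,t)|\ge m+1\}.$$
This function is positive and satisfies $|\rho(y)-\rho(y')|\le|y-y'|$. It plays the role of the local feature size in mesh generation [14].

Scan the nodes in non-increasing order of $\rho$. If the current node is within $\rho(u)/8$ of an existing leader $u$, put it in the *cluster* $V_u$ of one such $u$. Otherwise make it the *leader* of a new cluster. Let $R$ be the set of leaders. Since $V_u\subseteq B(u,\rho(u)/8)$, every cluster has at most $m$ nodes. The scanning order ensures that
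$$|u-u'|>\tfrac18\max\{\rho(u),\rho(u')\}\quad\text{for distinct }u,u'\in R.\tag{4}$$

**Lemma 3.** *$J(V)\le J(R)+15^d\max_{u\in R}J(V_u)$.*

*Proof.* Take assignments attaining $J(R)$ and each $J(V_u)$, and give each leader the larger of its two ranges. The result is connected. It suffices to show that any point $y$ is covered by the assignments of at most $15^d$ clusters.

The ranges used within $V_u$ are at most $\rho(u)/4$. If one of them covers $y$, then $|y-u|\le3\rho(u)/8$, and so
$$\tfrac58\rho(u)\le\rho(y)\le\tfrac{11}8\rho(u).$$
All such leaders $u$ lie in $B(y,3\rho(y)/5)$. By (4) they are pairwise more than $\rho(y)/11$ apart. By (1) there are at most $(1+66/5)^d\le15^d$ of them. ∎

For an arbitrary placement, $R$ can be large even when $m$ is large. However, it always splits into few ladders. The proof combines the greedy choice of disjoint balls used for density nets [15] with a partition into cones as in [16].

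**Lemma 4.** *Let $M_d=4\cdot585^d+1$. The set $R$ can be partitioned into at most $M_d|V|/(m+1)$ ladders.*

*Proof.* Scan $R$ in non-decreasing order of $\rho$. Keep a leader $z$ if $B(z,\rho(z))$ is disjoint from the corresponding balls of the leaders already kept. Each ball contains at least $m+1$ nodes, so at most $|V|/(m+1)$ leaders are kept. For every other leader $u$, some kept $z$ satisfies
$$|u-z|\le\rho(u)+\rho(z)\le2\rho(u).$$
Attach $u$ to one such $z$.

Fix $z$. For an integer $j$, consider the attached leaders in the shell $2^j\le|u-z|<2^{j+1}$. They have $\rho(u)\ge2^{j-1}$, so by (4) they are pairwise more than $2^{j-4}$ apart. By (1) there are at most $65^d$ of them. Number them within their shell.

A maximal $\frac14$-separated set of unit vectors has at most $9^d$ members, again by (1). The unit sphere therefore splits into at most $9^d$ classes of diameter at most $\frac12$.

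Label each attached leader $u$ by its shell index modulo $4$, its number within the shell, and the class of $(u-z)/|u-z|$. Two leaders with the same label lie in shells whose indices differ by at least $4$. Their distances from $z$ then differ by a factor of at least $8$. Each of the at most $4\cdot65^d\cdot9^d$ labels thus defines a ladder with center $z$. The node $z$ itself forms one more ladder. ∎

For a random placement, $R$ is small except with exponentially small probability.

**Lemma 5.** *There is a constant $C'_d$ with the following property. If $V=\{x_1,\dots,x_N\}$ consists of independent uniform points of a cube and $1\le m<N$, then*
$$\Pr\big[\,|R|>C'_dN/m\,\big]\le e^{-N}.$$

*Proof.* Rescale the cube to $[0,1]^d$ and put $s=\frac14\big(m/(2N)\big)^{1/d}$. By (4), the leaders with $\rho(u)>s/2$ are pairwise more than $s/16$ apart. By (1) there are at most $(1+16\sqrt d/s)^d=O(N/m)$ of them. Every other leader has an integer *depth* $j\ge1$, defined by
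$$s2^{-j-1}<\rho(u)\le s2^{-j}.$$

Let $E_{i,j}$ be the event that at least $m/2$ of the points $x_1,\dots,x_{i-1}$ lie within $2s2^{-j}$ of $x_i$. Let $D_i$ be the number of $j\ge1$ for which $E_{i,j}$ occurs.

Given $x_1,\dots,x_{i-1}$, the expected number of these points within $2s2^{-j}$ of $x_i$ is at most $N(4s2^{-j})^d\le(m/2)2^{-j}$. The events $E_{i,j}$ decrease with $j$, so Markov's inequality gives
$$\Pr[D_i\ge j\mid x_1,\dots,x_{i-1}]\le2^{-j}.$$
It follows that
$$\mathbb E\big[(3/2)^{D_i}\mid x_1,\dots,x_{i-1}\big]\le1+\sum_{j\ge1}\tfrac12(3/2)^{j-1}2^{-j}=2.$$
Since $D_i$ depends only on $x_1,\dots,x_i$, successive conditioning yields $\mathbb E[(3/2)^{\sum_iD_i}]\le2^N$. Therefore
$$\Pr\Big[\sum_iD_i>5N\Big]\le\big(2(2/3)^5\big)^N\le e^{-N}.\tag{5}$$

Now let $u$ be a leader of depth $j$. The ball $B(u,s2^{-j})$ contains at least $m+1$ nodes. List them by index. Each node $x_i$ after the first $\lceil m/2\rceil$ satisfies $E_{i,j}$, and there are at least $m/2$ such nodes.

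Leaders of depth $j$ are pairwise more than $s2^{-j}/16$ apart. By (1), each node lies in at most $33^d$ of their balls. If $n_j$ is the number of leaders of depth $j$, then
$$n_j\cdot\frac m2\le33^d\sum_i\mathbf 1[E_{i,j}].$$
Summing over $j$ and using (5), we get $\sum_jn_j\le10\cdot33^dN/m$ with probability at least $1-e^{-N}$. ∎

## V. Proof of Theorem 1

### A. The Two Bounds

For the lower bound, apply Lemma 2 to the collinear nodes at positions $8,8^2,\dots,8^K$.

For the upper bound, put $L=4\cdot15^{2d}$ and $C_d=8M_dL$. We prove $J(V)\le C_d\sqrt K$ by induction on $K$. If $K\le L$, then $J(V)\le K\le C_d\sqrt K$.

If $K>L$, form the clusters with $m=\lfloor K/L\rfloor$. Since $K/(m+1)<L$, Lemma 4 splits $R$ into at most $M_dL$ ladders. Lemma 1 and (2) give
$$J(R)\le M_dL(3\sqrt K+1)\le\tfrac12C_d\sqrt K.$$
Each cluster has at most $K/L$ nodes. By Lemma 3 and the induction hypothesis,
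$$J(V)\le\tfrac12C_d\sqrt K+15^dC_d\sqrt{K/L}=C_d\sqrt K.\qquad∎$$

### B. Proof of Corollary 1

Partition space into cubes of diameter $1$. Each contains at most $\Delta+1$ nodes, which we connect by Theorem 1 with ranges at most $1$. For each pair of cubes joined by an edge of the given graph, choose one such edge and give both its ends range $1$. The assignment is connected, and this last step changes $O(1)$ ranges per cube. Any point is within distance $1$ of $O(1)$ cubes, so the interference is $O(\sqrt\Delta)$. ∎

## VI. Proof of Theorem 2

### A. Upper Bound

First consider a set $U$ of $N\ge2$ independent uniform points of a cube, and take $m=\lfloor\sqrt N\rfloor$. Apply Theorem 1 to each cluster and to the set of leaders. By Lemmas 3 and 5, with probability at least $1-e^{-N}$,
$$J(U)\le C_d\sqrt{C'_dN/m}+15^dC_d\sqrt m=O(N^{1/4}).\tag{6}$$

Now divide $[0,1]^d$ into $b^d$ cells of side $1/b$, where $b=\lfloor(K/(24\ln K))^{1/d}\rfloor$. For large $K$, the expected number $\nu$ of nodes in a cell satisfies
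$$24\ln K\le\nu\le2^d\cdot24\ln K.$$
By the Chernoff bounds, the count in a given cell lies outside $[\nu/2,2\nu]$ with probability at most $e^{-\nu/8}+e^{-\nu/3}\le2K^{-3}$.

Given which nodes fall in a cell, their positions are independent and uniform in it. When the count lies in $[\nu/2,2\nu]$, (6) fails with probability at most $K^{-12}$. There are at most $K$ cells. So with probability at least $1-3K^{-2}$, the node set $U$ of every cell is nonempty and has $J(U)=O((\log K)^{1/4})$.

Connect each cell by an assignment attaining $J(U)$, whose ranges are at most $\sqrt d/b$. Then raise the range of one node per cell to $2\sqrt d/b$. The chosen nodes of adjacent cells are linked, so the network is connected. Any point is covered by nodes from only $O(1)$ cells. Hence $I^*(V)=O((\log K)^{1/4})$.

### B. Lower Bound

Following [8], we find an isolated ladder. Divide the cube into $M=\lceil K^{1/d}\rceil^d$ cells of side $a$, so that $K\le M\le2^dK$. Fix a unit vector $e$ and an integer $1\le k\le K/2$. Call a cell with center $z$ *bad* if it contains exactly $k$ nodes, one in each of the disjoint balls
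$$B\big(z+10^{\,i-k-1}ae,\ 10^{\,i-k-2}a\big),\qquad i=1,\dots,k.$$

In a bad cell, successive distances from $z$ grow by a factor of at least $9/1.1>8$. The unit vector from $z$ to each node is within $0.2$ of $e$. The nodes therefore form a ladder with $t_k\le0.11a$. All other nodes are at least $a/2$ from $z$. By Lemma 2, a single bad cell forces $I^*(V)\ge\sqrt k-1$.

Let $\omega_d$ be the volume of the unit ball. A given cell is bad with probability
$$\frac{K!}{(K-k)!}\Big(1-\frac1M\Big)^{K-k}\prod_{i=1}^k\frac{\omega_d10^{(i-k-2)d}}{M}\ \ge\ \frac14\Big(\frac{\omega_d}{2^{d+1}10^{(k+1)d}}\Big)^k\ \ge\ \exp(-c_dk^2),$$
for a constant $c_d>0$. Take $k=\lfloor\sqrt{\ln K/(4c_d)}\rfloor$. The number $X$ of bad cells then has $\mathbb E[X]\ge K^{3/4}$.

Moving one node changes $X$ by at most $2$. McDiarmid's inequality [17] therefore gives $\Pr[X\le\mathbb E[X]-t]\le\exp(-t^2/(2K))$ for $t>0$. In particular, $\Pr[X=0]\le\exp(-\sqrt K/2)$.

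For large $K$, the failure probabilities of the two bounds add up to less than $1/K$. The statement about the expectation follows because $I^*(V)\le K$ always holds. ∎

## VII. Proof of Theorem 3

In this section balls are subsets of $V$. The algorithm merges components by stars, as Klein and Ravi [18] do for node-weighted Steiner trees; see also [13]. It uses exponential weights, as in online load balancing [19]. Each star is grown one leaf at a time with the weights updated after every leaf, which stops a single star from overloading a node.

### A. The Algorithm

Run the following procedure for each $\kappa\in\{1,\dots,K\}$, and return the assignment with the least interference.

Maintain a graph $H$ on $V$, initially without edges, and node weights $\phi_v$, initially $1$. Write $\phi(S)=\sum_{v\in S}\phi_v$ and $\Phi=\phi(V)$. To *charge* a ball $B$ is to multiply the weight of each of its nodes by $1+1/\kappa$. This increases $\Phi$ by $\phi(B)/\kappa$.

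While $H$ is disconnected, perform a round. In a round, run the following trial for every node $v$ and every distance $t$ from $v$ to another node. Each trial uses a fresh copy of the current weights.

1. Charge $B(v,t)$.
2. Call $u$ *eligible* if $|u-v|\le t$ and its component of $H$ contains neither $v$ nor a node already selected in this trial.
3. While an eligible node exists, select one that minimizes the current weight of $B(u,|u-v|)$, and charge that ball.

Each initial part of a trial with $p\ge1$ selections is a *candidate*. Its cost is the total increase of $\Phi$ that it causes. Commit the candidate with the least cost per selection: apply its charges to the true weights, and add to $H$ the $p$ edges from $v$ to the selected nodes. The number of components falls by exactly $p$.

When $H$ is connected, let $r_u$ be the largest radius of a committed ball centered at $u$. Every edge of $H$ is then a link, so $r$ is connected. There are fewer than $K$ rounds and fewer than $2K$ committed balls. The weights therefore have polynomial bit length, and the running time is polynomial.

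### B. The Approximation Ratio

Consider the run with $\kappa=I^*(V)$. We claim that, in a round where $H$ has $n\ge2$ components, some candidate has cost per selection at most $8\Phi/n$.

Fix an optimal assignment. Among its links that join different components of $H$, choose an inclusion-minimal set $F$ touching every component. Then $|F|\ge n/2$. By minimality, each link of $F$ has an end whose component touches no other link of $F$. Call one such end the *leaf* of the link, and the other end its *center*. The leaves lie in distinct components, and none of these components contains a center.

Group the links of $F$ into stars by their centers. To a star with center $v$ and leaves $u_1,\dots,u_q$, associate the balls
$$B(v,t)\ \text{ with }t=\max_i|u_i-v|,\qquad B(u_i,|u_i-v|)\ \text{ for }1\le i\le q.$$
Over all stars, these balls have distinct centers, and their radii are at most the optimal ranges. Hence every node lies in at most $\kappa$ of them.

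Let $\gamma$ denote the sum of $\phi(B)/\kappa$ over the balls of one star. The values $\gamma$ of all stars add up to at most $\Phi$, and the stars have at least $n/2$ leaves in total. So some star satisfies
$$\gamma\le2q\Phi/n.\tag{7}$$

Consider the trial for the pair $(v,t)$ of this star. Let $\delta_j$ be the increase of $\Phi$ after $j$ selections, including the first charge. Thus $\delta_0=\phi(B(v,t))/\kappa$. Put $\lambda=\gamma-\delta_0$.

After $j<q$ selections, at least $q-j$ leaves of the star are still eligible. The weights have risen by $\delta_j$ in total, and each node lies in at most $\kappa$ leaf balls. The current weights of the leaf balls, divided by $\kappa$, therefore sum to at most $\lambda+\delta_j$. The greedy choice gives
$$\lambda+\delta_{j+1}\le(\lambda+\delta_j)\,\frac{q-j+1}{q-j}.$$
These factors telescope. For $p=\lceil q/2\rceil$,
$$\delta_p\le\gamma\,\frac{q+1}{q-p+1}\le2\gamma.$$
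By (7), $\delta_p/p\le8\Phi/n$, which proves the claim.

If the committed candidate has $p$ selections, it follows that $\Phi$ grows by a factor of at most
$$1+\frac{8p}n\le\Big(\frac n{n-p}\Big)^8.$$
Thus $\Phi n^8$ never increases, and at the end $\Phi\le K^9$. A node that lies in $\ell$ committed balls has weight $(1+1/\kappa)^\ell\ge2^{\ell/\kappa}$, so $\ell\le9\kappa\log K$. At most $\ell$ nodes cover it. Hence $I(r)\le9I^*(V)\log K$.

### C. Hardness

Dinur and Steurer [20] proved that, for every $\varepsilon>0$, it is NP-hard to approximate Set Cover within $(1-\varepsilon)\ln N$ on instances of size $N$. We need only hardness within some constant multiple of $\log N$, so we may take $N$ to be the number of sets plus the number of elements.

Given an instance with optimum $\tau\ge1$, take $N$ disjoint copies. Create a node for every set and every element, and one further node $o$, so that $K=N^2+1$. Arrange $o$ and all set nodes in a path starting at $o$. Define the distance to be:

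- $4$ between consecutive nodes of the path;
- $5$ between $o$ and any other set node;
- $6$ between a set and each of its elements;
- $7$ for all remaining pairs.

This is a metric, since all distances lie in $[4,7]$.

Give range $6$ to all elements and to the sets of an optimal cover in each copy. Give range $4$ to the other nodes. This assignment is connected. At most $N\tau+2$ nodes cover $o$, and at most $N+2$ cover any other node. Hence $I^*(V)\le3N\tau$.

Conversely, let $r$ be any connected assignment. Each element either has range at least $7$, or belongs to a set whose node has range at least $6$. All these element and set nodes cover $o$. Replacing each such element by a set containing it gives a cover of all copies by at most $I(r)$ sets. Some copy is then covered by at most $I(r)/N$ sets.

An approximation ratio $\theta$ for interference therefore gives a ratio $3\theta$ for Set Cover. Since $\log K=\Theta(\log N)$, the theorem follows. ∎

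## VIII. Conclusion

Grouping users into windows of consecutive power levels shows that the extremal minimum interference is $\Theta(\sqrt K)$ in every fixed dimension. Applying this bound on two tiers of a random network gives $\Theta((\log K)^{1/4})$ and settles the question of Devroye and Morin. Up to a constant factor, the rare exponentially spaced configurations behind their lower bound are the only obstacle. For individual instances in general metrics, the best polynomial-time approximation ratio is $\Theta(\log K)$, unless P = NP.

The constants in Theorems 1 and 2 are large and grow exponentially with $d$. The results identify orders of growth, and do not show that these constructions beat a minimum spanning tree at practical network sizes. We also leave open whether a constant approximation ratio is possible on the line or in the plane.
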